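\documentclass[12pt,letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\Bord}{\mathrm{Bord}^{\chi}_{2+\epsilon,2,1}}
\newcommand{\ABord}{\widehat{\mathrm{Bord}}{}^{\chi}_{3,2}(\cC)}
\newcommand{\Prof}{\mathcal{P}\mathrm{rof}^{\mathcal{L}\mathrm{ex}}_{\kk}}
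\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Modular functors from non-semisimple 3d TFTs by cutting surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hofer and Runkel showed that the 3d\,TFT of a possibly non-semisimple modular tensor category gives rise to a modular functor, in the form of a symmetric monoidal 2-functor. We give a simpler proof. Instead of computing the gluing maps, we invert them by a bordism which cuts the surface, and we count dimensions. The argument combines three basic properties of the TFT with Morita theory. It uses neither the Hopf algebra structure of the coend nor surgery calculus.
\end{abstract}

\tableofcontents

\section{Introduction}

A modular functor attaches to each surface with labelled boundary a vector space on which mapping classes act, in such a way that the space of a glued surface can be recovered from the spaces of its pieces. For a semisimple modular tensor category, the state spaces of the Reshetikhin--Turaev topological field theory (TFT) have this property \cite{Tu,BK}. Without semisimplicity, a modular functor was first obtained from generators and relations \cite{Ly}, and a 3d\,TFT was constructed much later \cite{DGGPR}. Hofer and Runkel \cite{HR} proved that this TFT again induces a modular functor.

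\medskip

The substance of their theorem is the gluing law. They glue one circle at a time, apply the gluing bordism to standard handlebodies, and rewrite the result in standard form. When the circle is non-separating, the rewriting takes a slide move for red edges, followed by a computation in the Hopf algebra $\cL=\int^{X}X^*\otimes X$ involving its integral, its Hopf and Radford pairings, and the square of the $S$-transformation. The outcome is then recognised as the universal map of a left exact coend computed in \cite[Prop.\,9]{FS}.

The purpose of this paper is to show that this computation can be dispensed with. Once the TFT and its state spaces are given, the gluing law is a formal consequence, and the only state space in which we have to identify a vector is that of a sphere with two marked points.

\medskip

There are other routes to such modular functors, each passing through a larger theory. De Renzi constructs once-extended TFTs by a 2-categorical universal construction \cite{DR1,DR2}, and Lagiotis does so from a conjectural presentation of a bordism 2-category \cite{La}. Brochier and Woike use factorisation homology \cite{BW}. One can also describe the state spaces by admissible skein modules \cite{Ha}, for which excision is proved in \cite{BH,RST}. None of these results is used below. The origins of the ideas we do use are listed in Remark~\ref{rem:credit}.

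\subsection*{Statement of the main results}

Let $\Bord$ be the 2-category of closed 1-manifolds, surfaces and mapping classes, decorated so as to absorb the anomaly. Let $\Prof$ be the 2-category of finite linear categories and left exact profunctors. Both are recalled in Section~\ref{ssec:2cats}. We prove the main theorem of \cite{HR}:

\begin{thm}[Theorem~\ref{thm:main}]
Let $\cC$ be any modular tensor category. The TFT $\V\colon\ABord\to\vect$ of \cite{DGGPR} induces a symmetric monoidal 2-functor
\[
\Bl\colon\Bord\longrightarrow\Prof .
\]
\end{thm}

The values of $\Bl$ and its gluing maps are those of \cite{HR}. What changes is the direction in which we cross the gluing circles. Fix a projective generator $P$ of $\cC$. Let $S$ be glued from two surfaces along any number of circles, and let $S_1,S_2$ be the two pieces, with these circles replaced by $P$-labelled points. Attaching a 2-handle along each circle gives a \emph{cutting bordism} $K\colon S\to S_2\sqcup S_1$.

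\begin{prop}[Proposition~\ref{prop:cut}]
The map $\V(K)$ identifies $\V(S)$ with the space of \emph{balanced} vectors in $\V(S_2)\otimes\V(S_1)$, that is, those on which the two actions of $\End(P)$ at each circle agree.
\end{prop}

For semisimple $\cC$ and $P$ the sum of the simple objects, this is the familiar sum over intermediate labels. In general the proof rests on three observations.
\begin{enumerate}
\item By Morita theory, a sum over dual bases identifies the composite of two left exact profunctors with the space of balanced vectors (Lemma~\ref{lem:nu}).
\item Gluing followed by cutting creates a 2-sphere for each circle, and is therefore given by this same sum over dual bases (Lemma~\ref{lem:neck}).
\item The space of balanced vectors has the same dimension as $\V(S)$ (Lemma~\ref{lem:count}).
\end{enumerate}

Section~\ref{sec:alg} contains the algebra. Section~\ref{sec:tft} states what we take from \cite{DGGPR} and draws two consequences. In Section~\ref{sec:mf} we prove the proposition and the theorem. We borrow definitions from \cite{HR}, but none of its results.

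\subsection*{Conventions}

The field $\kk$ is algebraically closed, and $\vect$ is the category of finite-dimensional $\kk$-vector spaces. Functors between linear categories are linear. Manifolds are compact and oriented, and $I=[0,1]$. Our 2-categories and 2-functors are weak. We fix a modular tensor category $\cC$, i.e.\ a finite ribbon category with non-degenerate braiding, not assumed semisimple.

\section{Algebraic preliminaries}\label{sec:alg}

We first list some standard facts, for which see \cite[Ch.\,1\,\&\,4]{EGNO} and \cite{FSS}. We then compute two spaces of balanced vectors.

\subsection{Finite linear categories}\label{ssec:finite}

Let $\cB$ be a finite linear category, $P$ a projective generator and $A=\End(P)$. The functor $\Hom(P,-)$ is an equivalence from $\cB$ to finite-dimensional right $A$-modules. Every object is the cokernel of a map between finite sums of copies of $P$. A natural transformation between right exact functors on $\cB$ is therefore the same as an $A$-equivariant morphism between their values on $P$.

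Left exact functors $F\colon\cB\to\vect$ and $G\colon\cB^\op\to\vect$ are representable, say $F=\Hom(p,-)$ and $G=\Hom(-,q)$. By the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
G\diamond F:=\int^{B\in\cB}G(B)\otimes F(B)\;\cong\;\Hom(p,q)=F(q)=G(p),
\end{equation}
where the class $[w\otimes v]$ of $w\otimes v\in G(B)\otimes F(B)$ corresponds to $w\circ v$.

An object $X_1\boxtimes\dots\boxtimes X_n$ of a Deligne product will be called \emph{pure}. Hom spaces between pure objects are the tensor products of the Hom spaces of the factors. The object $P^{\boxtimes n}$ is a projective generator of $\cB^{\boxtimes n}$, so every object is a quotient of a pure one. Restriction to pure objects is an equivalence from left exact functors on a Deligne product to functors left exact in each variable. If the restriction of $F$ is exact in each variable, then $F$ is exact \cite[Prop.\,1.11.2]{EGNO}. (Products of injective resolutions show that $R^1F$ vanishes on pure objects, and all simple objects are pure.)

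In $\cC$ the tensor product is exact, and the product of a projective object with any object is projective. We need the coend $\cL=\int^{X\in\cC}X^*\otimes X$ only as an object with a universal property.

\subsection{Balanced vectors}

For a functor $T\colon\cB^\op\times\cB\to\vect$, the space of \emph{balanced} vectors is
\[
T(P,P)^A:=\{\,z\in T(P,P)\mid T(a,\id)z=T(\id,a)z\text{ for all }a\in A\,\}.
\]

Suppose that $t\colon A\to\kk$ is linear and that the form $(a,b)\mapsto t(ab)$ is symmetric and non-degenerate. Then for every $B\in\cB$ the map
\begin{equation}\label{eq:pairing}
\Hom(B,P)\longrightarrow\Hom(P,B)^*,\qquad y\longmapsto t(y\circ-),
\end{equation}
is bijective, because this holds for $B=P$ and both sides turn cokernels into kernels. Choose dual bases $x_i\colon P\to B$ and $y_i\colon B\to P$.

\begin{lemma}\label{lem:nu}
For left exact $F$ and $G$ there is an isomorphism, natural in $F$ and $G$,
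\begin{equation}\label{eq:nu}
\nu\colon G\diamond F\longrightarrow\big(G(P)\otimes F(P)\big)^A,\qquad
[w\otimes v]\longmapsto\sum_i G(x_i)w\otimes F(y_i)v .
\end{equation}
\end{lemma}

\begin{proof}
Write $F=\Hom(p,-)$ and $G=\Hom(-,q)$. By \eqref{eq:pairing} we may identify
\[
G(P)\otimes F(P)\cong\Hom_\kk\big(\Hom(P,p),\Hom(P,q)\big),\qquad
x\otimes y\longmapsto\big(z\mapsto t(yz)\,x\big).
\]
Since $t(ayz)=t(yza)$, the balanced vectors correspond to the $A$-linear maps. The sum in \eqref{eq:nu} corresponds to $z\mapsto\sum_i t(y_ivz)\,wx_i=wvz$. In view of \eqref{eq:yoneda}, $\nu$ is thus the action of the equivalence $\Hom(P,-)$ on $\Hom(p,q)$. It is therefore well defined and bijective. Naturality can be read off from \eqref{eq:nu}.
\end{proof}

From now on $P$ is a projective generator of $\cC$ and $A=\End(P)$.

\begin{lemma}\label{lem:L}
$\Hom(P\otimes U,P\otimes Y)^A\cong\Hom(\cL\otimes U,Y)$, naturally in $U,Y\in\cC$.
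\end{lemma}

\begin{proof}
The functors $-\otimes U$ and $-\otimes Y$ are right exact, so the left hand side is the space of natural families $X\otimes U\to X\otimes Y$. By duality these are the dinatural families $X^*\otimes X\otimes U\to Y$. As $-\otimes U$ preserves colimits, those are the morphisms $\cL\otimes U\to Y$.
\end{proof}

\section{Non-semisimple 3d TFT}\label{sec:tft}

We do not need to review how the TFT is built. This section states the three properties we use, and derives from them a trace on $A$ and a dimension formula.

\subsection{Admissible bordisms and state spaces}\label{ssec:input}

An object of $\ABord$ is a \emph{marked surface}: a closed surface $S$ with a Lagrangian subspace $\lambda\subset H_1(S;\mathbb R)$ and finitely many framed, signed points labelled by objects of $\cC$. A morphism is a diffeomorphism class of bordisms, each carrying an integer and a $\cC$-labelled ribbon graph which ends on the marked points. (The more general bichrome graphs of \cite{DGGPR} will not occur in our proofs.) Bordisms must be \emph{admissible}: each component which does not meet the outgoing boundary contains an edge with a projective label.

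Under composition of $M\colon(S,\lambda)\to(S',\lambda')$ and $M'\colon(S',\lambda')\to(S'',\lambda'')$, the integers are added and the Maslov index $\mu(M_*\lambda,\lambda',M'^*\lambda'')$ is subtracted. Here $M_*\lambda$ is the Lagrangian of classes homologous in $M$ to an element of $\lambda$, and similarly for $M'^*\lambda''$, see \cite[Sec.\,IV.3--4]{Tu}. By antisymmetry of $\mu$,
\begin{equation}\label{eq:maslov}
\text{there is no correction if } M_*\lambda=\lambda' \text{ or } M'^*\lambda''=\lambda'.
\end{equation}
Unless we say otherwise, the integer of a bordism is $0$.

For $f\colon X\to Y$ in $\cC$, let $b(f)$ be the ball $D^2\times I$ with a flat ribbon along its axis carrying the coupon $f$. It is a bordism from $\varnothing$ to the sphere $O(X;Y)$ with a negative point labelled $X$ and a positive point labelled $Y$.

Let $\V$ be the TFT of \cite{DGGPR}, in the version called $\widehat{\V}_\cC$ in \cite{HR}. In the notation of \cite{DGGPR} it is $\V'_\cC$, with bordisms read in the opposite direction. It has the following properties.

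\begin{enumerate}
\item[(V1)] $\V\colon\ABord\to\vect$ is a symmetric monoidal functor.

\item[(V2)] $\V$ is linear in the label of each coupon. It does not change when the ribbon graph inside a ball is replaced by one with the same value in the graphical calculus of $\cC$, provided the part of the graph outside the ball already makes the bordism admissible.

\item[(V3)] If $S$ is connected of genus $g$, with negative points labelled $X_1,\dots,X_r$ and positive points labelled $Y_1,\dots,Y_s$, then, naturally in the labels,
\[
\V(S)\cong\Hom(\cL^{\otimes g}\otimes X_1\otimes\dots\otimes X_r,\;Y_1\otimes\dots\otimes Y_s).
\]
For $S=O(X;Y)$, such an isomorphism is given by $f\mapsto\V(b(f))$.
\end{enumerate}

In (V3), a morphism of labels acts by the cylinder $S\times I$ with a coupon on the corresponding vertical ribbon. By (V2) this makes $\V(S)$ a covariant functor of each positive label and a contravariant functor of each negative label.

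Property (V1) is \cite[Thm.\,4.12]{DGGPR}. Property (V2) is part of the construction: $\V$ is determined by invariants of closed manifolds, and these are computed by an extension of the graphical calculus after cutting any one projective edge, which we may do outside the ball \cite[Sec.\,3]{DGGPR}. Property (V3) is \cite[Prop.\,4.17]{DGGPR}, where a point of the opposite sign is read as a point with the dual label. The isomorphism there inserts a morphism as a single coupon joined to all marked points, so it is natural by (V2). It is stated for standard surfaces, and mapping cylinders transport it to all others. Likewise a cylinder identifies the state spaces for any two choices of Lagrangian.

\subsection{The sphere with two marked points}

We identify $\V(O(X;Y))$ with $\Hom(X,Y)$ by (V3). The reflection of $I$ identifies $O(P;X)$ with $O(X;P)$, reversing the orientation and the signs. The cylinder $O(X;P)\times I$, with its two vertical ribbons, can therefore be read as a bordism in two further ways,
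\[
N_X\colon\varnothing\to O(P;X)\sqcup O(X;P),\qquad
E_X\colon O(X;P)\sqcup O(P;X)\to\varnothing .
\]
Both are admissible, the second because $P$ is projective. Put $t(a):=\V(E_P)(a\otimes\id_P)$ for $a\in A$.

\begin{lemma}\label{lem:sphere}
The form $(a,b)\mapsto t(ab)$ on $A$ is symmetric and non-degenerate. Moreover $\V(N_X)=\sum_i x_i\otimes y_i$ for dual bases $x_i\colon P\to X$ and $y_i\colon X\to P$.
\end{lemma}

\begin{proof}
The number $\V(E_X)(y\otimes x)$ is the value of $\V$ on $S^3$ containing an unknotted loop with two coupons $x$ and $y$. Merging them along the $X$-edge by (V2) shows that it equals $t(yx)$. If $X=P$ we may merge along the other edge instead, so $t(yx)=t(xy)$. The two zig-zag composites of $N_X$ and $E_X$ are identity cylinders. Hence the pairing $t(yx)$ is non-degenerate with copairing $\V(N_X)$.
\end{proof}

Lemma~\ref{lem:nu} thus applies to $(\cC,P,t)$, and also to $(\cC^{\boxtimes n},P^{\boxtimes n},t^{\otimes n})$. In the latter case, dual bases for a pure object are tensor products of dual bases for its factors.

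\subsection{A dimension count}

\begin{lemma}\label{lem:count}
Let $S'$ be a marked surface with $n$ disjoint pairs of $P$-labelled points, each consisting of a negative and a positive point. Let $S$ be obtained by removing discs around these points and gluing the resulting circles in pairs. Then
\[
\dim\V(S')^{A^{\otimes n}}=\dim\V(S).
\]
\end{lemma}

\begin{proof}
A vector is balanced if and only if it is balanced at each pair. It therefore suffices to find, for $n=1$, some isomorphism $\V(S')^A\cong\V(S)$ which is natural in the other labels. Such an isomorphism preserves the conditions at all other pairs, and we can proceed by induction. By (V1) we may ignore components containing neither point. We use (V3), reordering tensor factors with the braiding.

If the two points lie on one component, then $\V(S')\cong\Hom(P\otimes U,P\otimes Y)$, where $U$ and $Y$ collect the remaining factors. The genus goes up by one, so $\V(S)\cong\Hom(\cL\otimes U,Y)$, and Lemma~\ref{lem:L} applies.

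If they lie on two components, then $\V(S')\cong\Hom(P,Y_2\otimes U_2^*)\otimes\Hom(Y_1^*\otimes U_1,P)$. The genera add, so $\V(S)\cong\Hom(Y_1^*\otimes U_1,Y_2\otimes U_2^*)$, and Lemma~\ref{lem:nu} applies together with \eqref{eq:yoneda}.
\end{proof}

We shall never have to compare these isomorphisms with the value of $\V$ on a bordism.

\section{Chiral modular functors}\label{sec:mf}

After recalling the two 2-categories and the block functors from \cite[Sec.\,4]{HR}, we prove the cutting formula and assemble the 2-functor. For symmetric monoidal 2-categories and 2-functors we refer to \cite[Ch.\,2]{SP}.

\subsection{Chiral bordisms and profunctors}\label{ssec:2cats}

The objects of $\Bord$ are finite disjoint unions of circles. A 1-morphism is a 2-dimensional bordism $\Sigma$ together with a Lagrangian $\lambda\subset H_1(\overline\Sigma;\mathbb R)$, where $\overline\Sigma$ is $\Sigma$ with a standard disc glued to each boundary circle. A 2-morphism is a pair $([f],m)$ of an isotopy class of diffeomorphisms respecting the boundary parametrisations and an integer. Vertically, 2-morphisms compose like their mapping cylinders, Maslov correction included.

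Horizontal composition $\diamond$ glues surfaces and diffeomorphisms, and adds the integers. The Lagrangian of $\Sigma_2\diamond\Sigma_1$ is the sum of $\lambda_1$ and $\lambda_2$, meaning the span of all cycles in $\Sigma_j$ whose class in $\overline{\Sigma}_j$ lies in $\lambda_j$, for $j=1,2$. In particular it contains the gluing circles. The monoidal product is disjoint union.

The objects of $\Prof$ are finite linear categories. A 1-morphism from $\cA$ to $\cB$ is a left exact functor $\cA^\op\boxtimes\cB\to\vect$, and 2-morphisms are natural transformations. The identities are the Hom functors and the monoidal product is $\boxtimes$. The composite $G\diamond F$ is the coend of $G(B,-)\otimes F(-,B)$ over $B\in\cB$, formed among left exact functors. By \eqref{eq:yoneda} the pointwise coend is already left exact in both outer variables. So composition is computed pointwise by \eqref{eq:yoneda}, and the associator is the rebracketing of classes $[h\otimes g\otimes f]$.

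\subsection{Block functors}\label{ssec:blocks}

For an object $\Gamma$ put $\Bl(\Gamma):=\cC^{\boxtimes\pi_0(\Gamma)}$, so that $\Bl(\varnothing)=\vect$.

Let $\Sigma\colon\Gamma\to\Gamma'$ be a 1-morphism, and let $X\in\Bl(\Gamma)$ and $Y\in\Bl(\Gamma')$ be pure. Mark the centres of the discs in $\overline\Sigma$, framed along the real axis. The incoming ones are negative and labelled by the factors of $X$, and the outgoing ones are positive and labelled by the factors of $Y$. Call the resulting marked surface $\overline\Sigma(X;Y)$, and put
\[
\Bl(\Sigma)(X,Y):=\V\big(\overline\Sigma(X;Y)\big).
\]
By (V1) and (V3) this is left exact in each label, so it defines a 1-morphism $\Bl(\Sigma)$ of $\Prof$.

For a 2-morphism $([f],m)$, extend $f$ by the identity on the discs. Let $\Bl([f],m)$ be the value of $\V$ on the mapping cylinder with vertical ribbons and integer $m$. This is natural in the labels, as coupons slide along the ribbons. It respects vertical composition and identities because $\V$ is a functor.

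Capping off $\Gamma\times I$ gives a union of spheres $O(X_\gamma;Y_\gamma)$. By (V1) and (V3), the balls $b(f)$ define an isomorphism
\[
u\colon\Hom_{\Bl(\Gamma)}(-,-)\longrightarrow\Bl(\Gamma\times I).
\]

\subsection{Gluing and cutting of surfaces}\label{ssec:cut}

Let $\Sigma_1\colon\Gamma_1\to\Gamma$ and $\Sigma_2\colon\Gamma\to\Gamma_2$ be 1-morphisms, where $\Gamma$ has $n$ components. Fix pure objects $W\in\Bl(\Gamma_1)$ and $Y\in\Bl(\Gamma_2)$. For pure $X\in\Bl(\Gamma)$ write
\begin{align*}
F&=\Bl(\Sigma_1)(W,-), & S'(X)&=\overline{\Sigma}_2(X;Y)\sqcup\overline{\Sigma}_1(W;X),\\
G&=\Bl(\Sigma_2)(-,Y), & S&=\overline{\Sigma_2\diamond\Sigma_1}(W;Y).
\end{align*}
Thus $\V(S'(X))=G(X)\otimes F(X)$. We abbreviate $\mathbf P=P^{\boxtimes n}$ and $\mathbf A=A^{\otimes n}$.

Each circle $\gamma$ of $\Gamma$ bounds two standard discs in the underlying surface $S'$, one in $\overline\Sigma_1$ and one in $\overline\Sigma_2$. Let $\sim$ identify these two discs at height $1$, for every $\gamma$. The \emph{gluing bordism} of \cite{HR} and the \emph{cutting bordism} are
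\begin{align*}
M_X&:=\big(S'(X)\times[0,1]\big)/{\sim}\;\colon\; S'(X)\to S,\\
K&:=\big(S'(\mathbf P)\times[1,2]\big)/{\sim}\;\colon\; S\to S'(\mathbf P).
\end{align*}
The ribbons are vertical, and the two ribbons at $\gamma$ join to form a single one. Every component meets the outgoing boundary, so both bordisms are admissible.

The two copies in $S$ and $S'$ of a cycle in $\Sigma_j$ are homologous in $M_X$ and in $K$. Pushing or pulling the Lagrangian of either end through either bordism therefore gives a Lagrangian containing that of the other end, and hence equal to it. By \eqref{eq:maslov}, composing with $M_X$ or $K$, on either side, produces no Maslov correction. The same holds for cylinders with coupons, and for their disjoint unions with bordisms between spheres. All identities of bordisms below are thus checked on the underlying manifolds and graphs.

\begin{lemma}\label{lem:neck}
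For pure $X$ and $w\otimes v\in G(X)\otimes F(X)$,
\[
\V(K)\,\V(M_X)(w\otimes v)=\nu[w\otimes v].
\]
\end{lemma}

\begin{proof}
Each circle $\gamma\subset S$ bounds the identified disc in $M_X$ and the identified disc in $K$. Together they form a sphere in $K\circ M_X$, pierced once by the $X_\gamma$-ribbon and once by the $P$-ribbon. A collar of this sphere is a copy of $N_{X_\gamma}$.

Cutting along these $n$ spheres undoes the identifications $\sim$. What remains is $S'\times[0,2]$, slit open along the $2n$ discs at height $1$. This is a cylinder $Q$ with $2n$ balls removed, each centred on a vertical ribbon which is labelled $X_\gamma$ below the ball and $P$ above it. Regarding the new boundary spheres as incoming, we have
\[
K\circ M_X=Q\circ\Big(\id_{S'(X)}\sqcup\bigsqcup_\gamma N_{X_\gamma}\Big).
\]
By Lemma~\ref{lem:sphere} we may replace each $N_{X_\gamma}$ by $\sum_i b(x_i)\sqcup b(y_i)$ under $\V$. These balls fill the holes of $Q$, with the coupon $x_i\colon P\to X_\gamma$ over $\overline\Sigma_2$ and the coupon $y_i\colon X_\gamma\to P$ over $\overline\Sigma_1$. The resulting cylinders are those which define $G$ and $F$ on morphisms, and we obtain the sum \eqref{eq:nu}.
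\end{proof}

\begin{proposition}\label{prop:cut}
The cutting bordism induces an isomorphism
\[
\V(K)\colon\V(S)\longrightarrow\big(G(\mathbf P)\otimes F(\mathbf P)\big)^{\mathbf A}.
\]
\end{proposition}

\begin{proof}
A coupon can be slid from one end of the $P$-ribbon at $\gamma$ to the other, so $\V(K)$ takes values in the balanced vectors. By Lemma~\ref{lem:count} the two spaces have the same dimension. It is enough to prove either surjectivity or injectivity.

\smallskip\noindent
\emph{Step 1.} Suppose that every component of $\Sigma_1$ has an incoming circle with a projective label. For each component, the first argument of the Hom space in (V3) is then projective. So $F$ is exact in each variable, and hence exact.

Consider a class $[w\otimes v]\in G\diamond F$ at an arbitrary object $B\in\Bl(\Gamma)$. Choose an epimorphism $\pi\colon X\to B$ with $X$ pure. By exactness $v=F(\pi)v'$ for some $v'$, and so $[w\otimes v]=[G(\pi)w\otimes v']$. Thus the classes at pure objects span $G\diamond F$. By Lemmas~\ref{lem:nu} and~\ref{lem:neck}, $\V(K)$ is surjective, and hence bijective.

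\smallskip\noindent
\emph{Step 2.} In general, remove a disc from the interior of each component of $\Sigma_1$, and make the new circles incoming with label $P$. This adds negative points to $S$ and $S'(\mathbf P)$. We indicate the new objects by a superscript $+$.

Choose an epimorphism $\varepsilon\colon P\to\unit$. Let $J\colon S\to S^+$ be the cylinder in which each new point is joined by a short ribbon to a coupon $\varepsilon$, and define $J'\colon S'(\mathbf P)\to S'(\mathbf P)^+$ in the same way. The map $\V(J)$ is injective. Indeed, it first creates points labelled $\unit$, which is invertible by (V2), and then applies left exact contravariant functors to $\varepsilon$. The new ribbons stay away from the identified discs, so
\[
K^+\circ J=J'\circ K .
\]
By Step 1, $\V(K^+)$ is injective. Therefore $\V(K)$ is injective, and hence bijective.
\end{proof}

\subsection{The 2-functor}

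The isomorphisms $\V(K)$ and $\nu$ have the same target and are natural in $W$ and $Y$. They define an isomorphism of profunctors
\begin{equation}\label{eq:phi}
\varphi:=\V(K)^{-1}\circ\nu\;\colon\;\Bl(\Sigma_2)\diamond\Bl(\Sigma_1)\longrightarrow\Bl(\Sigma_2\diamond\Sigma_1).
\end{equation}
By Lemma~\ref{lem:neck} it is given at every pure object $X$ by the gluing bordism:
\begin{equation}\label{eq:glue}
\varphi[w\otimes v]=\V(M_X)(w\otimes v).
\end{equation}

\begin{theorem}\label{thm:main}
For any modular tensor category $\cC$, the assignments of Section~\ref{ssec:blocks}, with unit constraint $u$, composition constraint $\varphi$ and the monoidal structure inherited from $\V$, form a symmetric monoidal 2-functor
\[
\Bl\colon\Bord\longrightarrow\Prof .
\]
\end{theorem}

\begin{proof}
We know that $u$ and $\varphi$ are invertible. It remains to check coherence, which can be done with pure outer labels.

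\smallskip\noindent
\emph{Naturality.} Let $f_1,f_2$ represent 2-morphisms out of $\Sigma_1,\Sigma_2$, chosen to preserve collars, and write $C_f$ for mapping cylinders. Then $K\circ C_{f_2\diamond f_1}=(C_{f_2}\sqcup C_{f_1})\circ K$, and both sides carry the sum of the two integers. Since $\nu$ is natural in $F$ and $G$, it follows that $\varphi$ is natural in $\Sigma_1$ and $\Sigma_2$.

\smallskip\noindent
\emph{Associativity.} Take three composable surfaces with block functors $F,G,H$, meeting along $\Gamma$ and $\Gamma'$. Cutting along $\Gamma$ and $\Gamma'$ in either order gives the same bordism, and $\V$ maps it to an injection by Proposition~\ref{prop:cut}. Compose this injection with $\varphi\circ(\varphi\diamond\id)$ and with $\varphi\circ(\id\diamond\varphi)$. By \eqref{eq:phi} and naturality of $\nu$, the results are $(\nu\otimes\id)\circ\nu$ and $(\id\otimes\nu)\circ\nu$. Both are
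\[
[h\otimes g\otimes f]\longmapsto\sum_{i,j}H(x'_j)h\otimes G(x_i,y'_j)g\otimes F(y_i)f ,
\]
where the primed dual bases belong to $\Gamma'$.

\smallskip\noindent
\emph{Units.} By the Yoneda lemma, each element of $(\Hom\diamond\Bl(\Sigma))(W,Y)$ has the form $[\id_Y\otimes v]$. By \eqref{eq:glue}, $\varphi\circ(u\diamond\id)$ sends it to $\V(M_Y)(u(\id_Y)\otimes v)$. Filling the incoming spheres of $M_Y$ that come from the identity 1-morphism with the balls $b(\id)$ gives $\overline\Sigma\times I$ with a copy of $D^2\times I$ stacked on each outgoing disc. This is the mapping cylinder of the inverse unitor, as required. The other unit axiom is checked in the same way.

\smallskip\noindent
\emph{Monoidal structure.} Call a profunctor $\Hom(e(-),-)$ a \emph{relabelling} if the equivalence $e$ only regroups or permutes the factors of a Deligne product. Composing with a relabelling renames variables. For the equivalence $\Bl(\Gamma)\boxtimes\Bl(\Gamma')\simeq\Bl(\Gamma\sqcup\Gamma')$ we take the relabelling which concatenates lists, and on the monoidal unit we take the identity of $\vect$.

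By (V1) there are isomorphisms $\Bl(\Sigma)\boxtimes\Bl(\Sigma')\cong\Bl(\Sigma\sqcup\Sigma')$, natural in $\Sigma$ and $\Sigma'$. They respect $u$ by its definition. They respect $\varphi$, because for disjoint unions $K$ is the disjoint union of the two cutting bordisms and $\nu$ is the tensor product of the two maps \eqref{eq:nu}. So concatenation is a pseudonatural equivalence.

The associator, unitors and braiding of $\sqcup$ are cylinders over bijections between sets of circles. The map $u$ identifies their images under $\Bl$ with the relabellings along these bijections, that is, with the corresponding constraints of $\boxtimes$. These identifications are the invertible modifications required of a symmetric monoidal 2-functor. Indeed, by the unit axioms, gluing on such a cylinder via $\varphi$ renames variables. The modification property thus reduces to the associativity, unitality and symmetry of the monoidal functor $\V$.

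Finally, each axiom for these modifications equates two isomorphisms between profunctors composed of relabellings and of block functors of unions of cylinders. Such a profunctor is representable, with a universal element built from identity morphisms and the vectors $u(\id)$. All structure isomorphisms involved preserve these elements, $\varphi$ doing so by the unit axioms. Hence the two isomorphisms agree by the Yoneda lemma.
\end{proof}

\begin{remark}\label{rem:credit}
\begin{enumerate}
\item[(1)] Modularity of $\cC$ and the integral of $\cL$ are needed in \cite{DGGPR} to construct $\V$. They enter our proof only through (V1)--(V3), which the proof in \cite{HR} uses as well. The theorem therefore holds for any functor with these three properties.

\item[(2)] The statement of the theorem, the block functors and the bordisms $M_X$ are due to \cite{HR}, following the semisimple case in \cite[Ch.\,V]{Tu}. We treat all circles of $\Gamma$ at once, so no iterated left exact coends occur, and closed components need no special attention.

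\item[(3)] The map $\nu$ is a form of Higman's trace map for symmetric algebras, see \cite{Br}. The exchange of coends for ends in finite categories is studied systematically in \cite{FSS}.

\item[(4)] The form $t$ is a multiple of the modified trace. That such a trace can be read off from a non-compact TFT is also shown in \cite[Sec.\,7]{La}. Splitting a bordism along a sphere by inserting dual bases is the usual connected sum argument of TFT, and dual bases for the modified trace are used to cut skeins in \cite{CGHP}. Cutting a surface in the presence of a projectively labelled point, as in Step 1 of Proposition~\ref{prop:cut}, appears in \cite{DR1}. The contribution of the present paper is to combine these devices with a dimension count, so that the gluing maps need not be computed.
\end{enumerate}
\end{remark}

\end{document}
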